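\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\sspan}[1]{\langle #1\rangle}
\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\im}{im}

\title{Ideals of secant varieties to Veronese reembeddings\\ over arbitrary characteristic}
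\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\subset\PP^n$ be a smooth projective variety over any field. For large $d$, the $r$-th secant variety of the $d$-th Veronese reembedding of $X$ is known to be, as a set, a linear section of the $r$-th secant variety of the Veronese variety. We prove that for large $d$ this is an equality of homogeneous ideals, as expected by Buczy\'nski, Ginensky and Landsberg. For the equality of sets, a bound on $d$ linear in $r$ suffices. We show that no polynomial bound suffices for the equality of schemes: even for varieties cut out by quadrics, the linear section can be nonreduced for all $d$ between $r+1$ and $\exp(c\,r^{1/15})$.
\end{abstract}

{\footnotesize\noindent\textbf{keywords:} secant variety, Veronese reembedding, linear section, initial ideal, cactus variety, smoothable scheme.}

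\tableofcontents

\section{Introduction}

This article has two aims. The first is to strengthen a set-theoretic theorem on secant varieties of smooth varieties to a theorem about their ideals. The second is to show that the stronger statement requires a much more positive embedding. The base field $\kk$ is arbitrary, and varieties are reduced but may be reducible.

\subsection{Linear sections of secant varieties}

Let $X\subset\PP^n$ be a projective variety. Denote by $\nu_d$ the $d$-th Veronese embedding, by $\sigma_r$ the $r$-th secant variety, and by $\sspan{\cdot}$ the linear span. There is an inclusion of schemes
\begin{equation}\label{eq:main}
 \sigma_r(\nu_d(X))\ \subset\ \sigma_r(\nu_d(\PP^n))\cap\sspan{\nu_d(X)}.
\end{equation}
For smooth complex $X$ and large $d$, Buczy\'nski, Ginensky and Landsberg proved that the two sides have the same support \cite[Thm~1.1]{BGL}. Right after the statement they express the expectation that the ideals agree too. Buczy\'nski and Jelisiejew extended the equality of sets to all fields, and to all $d\ge r+\delta-1$, where $\delta$ is the Castelnuovo--Mumford regularity of the ideal sheaf of $X$ \cite[Thms~1.5 and~7.1]{BJ}. Our first result is the equality of ideals.

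\begin{thm}\label{thm:ideals}
For all positive integers $n,r,e$ there is an integer $d_0$, depending only on $n,r,e$ and the characteristic of $\kk$, with the following property. Suppose $X\subset\PP^n_\kk$ is a smooth projective variety, cut out as a scheme by forms of degree $e$. Then for all $d\ge d_0$
\[
 I\bigl(\sigma_r(\nu_d(X))\bigr)=I\bigl(\sigma_r(\nu_d(\PP^n))\bigr)+I\bigl(\sspan{\nu_d(X)}\bigr).
\]
\end{thm}

No radical or saturation is taken on the right. Smoothness cannot be omitted, even for the equality of sets \cite[\S3]{BGL}. We prove the theorem in Section~\ref{sec:proof}.

Earlier cases come from determinantal descriptions. In characteristic zero, if $\dim X\le2$ or $r\le2$, Agostini and Park \cite[Thm~B]{AP}, building on \cite{CLPS}, show that catalecticant minors generate the secant ideal of a sufficiently ample embedding. This gives the above equality for such $X$ and $r$ and for $d\gg0$. In general the minors define, as a set, the cactus variety $\mathfrak K_r$, that is, the closure of the union of spans of subschemes of degree at most $r$ \cite{BB,BBF}. They define the secant variety as a set exactly when all Gorenstein subschemes of degree at most $r$ are smoothable \cite[Thm~1.6]{BJ}. The following description of the ideal needs no smoothability hypothesis. The minors are replaced by the equations of one fixed secant variety.

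\begin{cor}\label{cor:equations}
Suppose $\kk$ is infinite. There is an integer $d_1$, depending only on $n$, $r$ and the characteristic, such that for $X$ as in Theorem~\ref{thm:ideals} and $d\ge\max(d_0,d_1)$ the ideal of $\sigma_r(\nu_d(X))$ is generated by the linear equations of $\sspan{\nu_d(X)}$ and the polynomials
\[
 F\longmapsto G(g\lrcorner F),\qquad G\in I\bigl(\sigma_r(\nu_{d_1}(\PP^n))\bigr),\quad g\in H^0(\mathcal O_{\PP^n}(d-d_1)).
\]
Here $\lrcorner$ denotes contraction.
\end{cor}

\subsection{Bounds on the degree of the reembedding}

For sets, and for schemes away from a smaller cactus variety, a linear bound on $d$ is enough. The first item below replaces the regularity in \cite[Thm~7.1]{BJ} by the degree of the equations.

\begin{prop}\label{prop:linear}
Let $X$ and $e$ be as in Theorem~\ref{thm:ideals}.
\begin{enumerate}
\item If $d\ge r+e-1$, then \eqref{eq:main} is an equality of sets. This bound is sharp when $e>r$.
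\item If in addition $d\ge2r-1$, then \eqref{eq:main} is an equality of schemes outside $\mathfrak K_{r-1}(\nu_d(\PP^n))$.
\end{enumerate}
\end{prop}

One might hope that Theorem~\ref{thm:ideals} holds in a similar range, for instance for $d\ge r+\delta-1$. Our second main result disproves this over every field.

\begin{thm}\label{thm:lower}
There are absolute constants $c>0$ and $r_0$ such that for every field $\kk$ and every $r\ge r_0$ there are integers $n<r/2$ and $s$ with the following property. Let $X\subset\PP^N$ be either
\begin{enumerate}
\item the union of two disjoint $n$-planes in $\PP^N=\PP^{2n+1}$, or
\item the Veronese variety $\nu_s(\PP^{2n+1})$ in its span $\PP^N$.
\end{enumerate}
Then $\sigma_r(\nu_d(\PP^N))\cap\sspan{\nu_d(X)}$ is nonreduced for all $d$ with $r+1\le d\le\exp(c\,r^{1/15})$.
\end{thm}

Both varieties are smooth and cut out by quadrics. The first has $\delta=2$ and $N\le r$, and the second is irreducible. In particular, $d_0$ is not bounded by any polynomial in $n$, $r$ and $e$.

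Two questions remain open. Our proof of Theorem~\ref{thm:ideals} gives no explicit upper bound on $d_0$. Also, the range of $d$ in \cite{BGL} is expressed through the Gotzmann number of $X$. We do not control this number in our examples, so we do not decide whether the ideals agree throughout that range.

\subsection{Overview}

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:initial} we study the initial ideals of secant varieties for all $d$ at once. In Section~\ref{sec:smooth} we combine this with an infinitesimal retraction onto $X$ to prove Theorem~\ref{thm:ideals}, Corollary~\ref{cor:equations} and Proposition~\ref{prop:linear}. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

For a vector space $V$ let $\DP^dV=(S^dV^*)^*$ be its divided power. For $v\in V$ let $v^{(d)}\in\DP^dV$ be the evaluation at $v$. Thus $\nu_d([v])=[v^{(d)}]$ and $(v+w)^{(d)}=\sum_i v^{(d-i)}w^{(i)}$.

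\begin{notation}
Let $S=\kk[\alpha_0,\dots,\alpha_n]$ and $S_X=S/I(X)$. For $d\ge1$ let $A_d=\Sym(S_d)$, with graded pieces $A_{d,m}=S^m(S_d)$. We write $[f]\in A_{d,1}$ for the linear form given by $f\in S_d$. The variables of $A_d$ are $p_a=[\alpha^a]$, where $a\in\NN^{n+1}$ and $|a|=d$. For fixed $r$, let $J_d(X)\subset A_d$ be the ideal of $\sigma_r(\nu_d(X))$.
\end{notation}

If $X$ is smooth, then $J_d(X)$ is the kernel of the ring homomorphism
\begin{equation}\label{eq:pi}
 A_d\longrightarrow S_X^{\otimes r},\qquad [f]\longmapsto f_1+\dots+f_r,
\end{equation}
where $f_i$ is $f$ placed in the $i$-th factor. Over an algebraically closed field this restates the definition. In general the kernel is radical and commutes with field extensions, while secant varieties commute with field extensions up to reduction \cite[\S6.2]{BJ}. So all ideals in our statements commute with field extensions. \emph{From now on $\kk$ is algebraically closed.}

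For $g\in S_j$ let $\mu_g\colon A_d\to A_{d+j}$ be the ring homomorphism $[f]\mapsto[gf]$. It is the pullback along $F\mapsto g\lrcorner F$. Replacing $G$ with $\mu_g(G)$ multiplies the component of multidegree $(m_1d,\dots,m_rd)$ of its image under \eqref{eq:pi} by $g_1^{m_1}\cdots g_r^{m_r}$. Therefore
\begin{equation}\label{eq:mu}
 J_d(X)\subset\mu_g^{-1}\bigl(J_{d+j}(X)\bigr),\quad\text{with equality if $g$ is a nonzerodivisor on $S_X$.}
\end{equation}

\begin{defn}
A \emph{system} is a sequence $J=(J_d)_{d\ge1}$ of homogeneous ideals $J_d(\PP^n)\subset J_d\subset A_d$ such that $\mu_g(J_d)\subset J_{d+j}$ for all $d$, $j$ and $g\in S_j$.
\end{defn}

The ideals $J_d(X)$ form a system. For any homogeneous ideal $\mathfrak a\subset S$, so do the ideals
\[
 J^{\mathfrak a}_d:=J_d(\PP^n)+\bigl([f]:f\in\mathfrak a_d\bigr).
\]
Multiplication by a symmetric tensor $\gamma\in S_j^{\otimes m}$ descends to a map $A_{d,m}\to A_{d+j,m}$, denoted $G\mapsto\gamma*G$. For $\gamma=g^{\otimes m}$ this map is $\mu_g$. Since $\kk$ is infinite, the tensors $g^{\otimes m}$ span all symmetric tensors. Hence every system is closed under all the operations $\gamma*$.

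\section{Initial ideals of secant varieties}\label{sec:initial}

In characteristic zero Sam \cite{Sam} proved that the ideals $J_d(X)$ are generated in degrees bounded independently of $d$. The idea of treating all $d$ together by means of a second product $*$ is his. His proof averages over symmetric groups. We need a finiteness statement which holds in every characteristic and can be used in families, so we work with a monomial order on $A_d$ directly.

For a list $s$ let $s^\uparrow$ be its nondecreasing rearrangement. All vectors and lists are compared lexicographically. For a monomial $u=p_{a_1}\cdots p_{a_m}$ put $u^{[i]}=(a_{1i},\dots,a_{mi})^\uparrow$. The \emph{key} of $u$ is
\[
 \bigl(u^{[0]},\dots,u^{[n]},(a_1,\dots,a_m)^\uparrow\bigr).
\]
The \emph{initial monomial} $\ini(G)$ of a nonzero $G\in A_{d,m}$ is its monomial with the smallest key. Of two sorted lists of equal length, the smaller is the one with more copies of the least value whose multiplicities differ. So the order is compatible with multiplication. For a system $J$, let $\ini(J)$ be the set of initial monomials of nonzero homogeneous elements of all the $J_d$.

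Let $\varphi=(\varphi_0,\dots,\varphi_n)$ consist of nondecreasing functions $\NN\to\NN$, applied to $\NN^{n+1}$ coordinatewise. If all $\varphi(a_l)$ have the same degree, we call $\prod_l p_{a_l+\varphi(a_l)}$ a \emph{stretching} of $\prod_lp_{a_l}$.

\begin{lem}\label{lem:stretch}
For every system $J$, the set $\ini(J)$ is closed under stretching.
\end{lem}
\begin{proof}
For $s,t\in\NN^m$ we have $(s+t)^\uparrow\ge s^\uparrow+t^\uparrow$, with equality if and only if one permutation sorts both $s$ and $t$. This follows by comparing the sums of the $l$ smallest entries, for each $l$.

Let $u=\prod p_{a_l}=\ini(G)$, $b_l=\varphi(a_l)$ and $u'=\prod p_{a_l+b_l}$. Let $\gamma$ be the sum of $\alpha^{b'_1}\otimes\dots\otimes\alpha^{b'_m}$ over the distinct rearrangements $(b'_l)$ of $(b_l)$. We claim that $\ini(\gamma*G)=u'$.

Take a monomial $v=\prod p_{c_l}$ of $G$ and a rearrangement $(b'_l)$. Suppose the key of $v'=\prod p_{c_l+b'_l}$ is at most that of $u'$. Put $b^{[i]}=(b_{1i},\dots,b_{mi})^\uparrow$. Assume inductively that $v^{[j]}=u^{[j]}$ and $(v')^{[j]}=(u')^{[j]}$ for $j<i$. Then
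\[
 (u')^{[i]}\ \ge\ (v')^{[i]}\ \ge\ v^{[i]}+b^{[i]}\ \ge\ u^{[i]}+b^{[i]}=(u')^{[i]}.
\]
So equality holds throughout, the induction continues, and $b'_{li}=\varphi_i(c_{li})$ for all $l$. Hence $b'_l=\varphi(c_l)$. The map $c\mapsto c+\varphi(c)$ is strictly increasing for the lexicographic order, so the last entries of the keys force $v=u$. The rearrangement is then unique. Thus $u'$ has the same nonzero coefficient in $\gamma*G$ as $u$ has in $G$, and all other monomials have larger keys.
\end{proof}

\begin{lem}\label{lem:ramsey}
There is an integer $K=K(n,r)$ such that every product of $K$ distinct variables of $A_d$ is the initial monomial of an element of $J_d(\PP^n)$.
\end{lem}
\begin{proof}
Sort the exponents, and colour each pair by the signs of the coordinates of its difference. For large $K$, Ramsey's theorem gives $2r+1$ exponents all of whose pairs have one colour. Taking every second one, we get $a_0<\dots<a_r$ such that each coordinate is constant or is monotone with steps at least $2$. The first nonconstant coordinate, say the $i$-th, increases. As the degree is constant, the $j$-th coordinate decreases for some $j>i$.

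For $0\le l\le r$ put $g_l=\alpha_i^l\alpha_j^{r-l}$ and $f_l=\alpha^{a_l}/g_l\in S$. The catalecticant minor $\det([f_lg_{l'}])$ has size $r+1$, so it lies in $J_d(\PP^n)$. All its terms have the same first $i$ lists in their keys. The exponents of $\alpha_i$ in $f_l$ and in $g_l$ increase strictly with $l$. By the first sentence of the previous proof, the initial monomial is the diagonal term $p_{a_0}\cdots p_{a_r}$.
\end{proof}

\begin{prop}\label{prop:finite}
Let $J$ be a system.
\begin{enumerate}
\item The ideals $J_d$ are generated in degrees bounded independently of $d$.
\item There is a finite set $\mathcal M\subset\ini(J)$ such that any system $J'$, over any algebraically closed field, with $\mathcal M\subset\ini(J')$ satisfies $\ini(J)\subset\ini(J')$.
\end{enumerate}
\end{prop}
\begin{proof}
Call a monomial small if it involves fewer than $K$ distinct variables. List the distinct exponents of a small monomial in increasing order. Its \emph{type} consists of their number and the signs of all coordinates of their pairwise differences. There are finitely many types.

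A monomial of a given type is determined by a vector of natural numbers of fixed length. This vector lists the multiplicities of the variables and, for each coordinate, its least value and the gaps between its consecutive distinct values. Suppose $u$ and $u'$ have the same type and the vector of $u'$ dominates that of $u$ entrywise. Then $u'$ is divisible by a stretching of $u$.

By Dickson's lemma there is a finite set $\mathcal M\subset\ini(J)$ such that every small monomial of $\ini(J)$ is divisible by a stretching of a member of $\mathcal M$. Lemmas~\ref{lem:stretch} and~\ref{lem:ramsey} now give (ii). Stretching preserves the number of factors. So each $J_d$ has a Gr\"obner basis in degrees at most the maximum of $K$ and the degrees of the members of $\mathcal M$, which gives (i).
\end{proof}

\section{Sections by spans of smooth varieties}\label{sec:smooth}

In this section $X\subset\PP^n$ is smooth and $\mathfrak a\subset S$ is a homogeneous ideal defining $X$ as a scheme. Then $J_d^{\mathfrak a}\subset J_d(X)$, and equality here implies the equality in Theorem~\ref{thm:ideals}.

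\subsection{Lifting equations along a retraction}

Local retractions onto $X$ are used in \cite[Lemma~2.8]{BGL} and in the proof of \cite[Thm~1.4]{BJ} to move smoothings into $X$. We apply a retraction of finite order to the equations instead.

\begin{lem}\label{lem:lift}
Let $G\in J_d(X)$ be homogeneous of degree $m\ge1$, and let $0\ne\ell\in S_1$. Then $\mu_{\ell^j}(G)\in J^{\mathfrak a}_{d+j}$ for $j\gg0$.
\end{lem}
\begin{proof}
Let $B$ be the coordinate ring of the affine space $(\ell\neq0)$ and let $\mathfrak b\subset B$ be the ideal of $X$. Let $\mathbf m=(m_1,\dots,m_s)$ run over sequences of $s\le r$ positive integers with sum $m$. Define
\[
 \pi_{\mathbf m}\colon S^mB\to B^{\otimes s},\qquad [f_1]\cdots[f_m]\longmapsto\sum_{\lambda}\ \bigotimes_{i=1}^s\ \prod_{\lambda(l)=i}f_l,
\]
where $\lambda\colon\{1,\dots,m\}\to\{1,\dots,s\}$ runs over maps with fibres of sizes $m_1,\dots,m_s$. Put $P=\prod_{\mathbf m}B^{\otimes s}$ and $\pi=(\pi_{\mathbf m})$. Let
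\[
 \mathfrak d=\ker\Bigl(P\to\prod_{\mathbf m}(B/\mathfrak b)^{\otimes s}\Bigr),\qquad
 M=\ker\bigl(S^mB\to S^m(B/\mathfrak b)\bigr)=[\mathfrak b]\cdot S^{m-1}B.
\]
The maps $\pi_{\mathbf m}$ are the dehomogenised multigraded components of \eqref{eq:pi} for $\PP^n$. Viewing $G$ in $S^mB$, we therefore have $\pi(G)\in\mathfrak d$. It is enough to prove that $G\in\ker\pi+M$. Indeed, homogenising such an expression in a large degree $d+j$ gives the lemma.

Let $C\subset B^{\otimes m}$ be the ring of symmetric tensors. It is Noetherian and $B^{\otimes m}$ is finite over it. Each $\lambda$ gives a surjection $B^{\otimes m}\to B^{\otimes s}$, whose restriction to $C$ depends only on $\mathbf m$. So $P$ is a finite $C$-algebra and $\pi$ is $C$-linear.

Let $\mathfrak c=\ker(C\to(B/\mathfrak b)^{\otimes m})$, so that $\mathfrak c\cdot S^mB\subset M$. For $f\in\mathfrak b$, the elementary symmetric functions of the $m$ copies of $f$ in $B^{\otimes m}$ lie in $\mathfrak c$. Hence $\mathfrak d\subset\sqrt{\mathfrak cP}$. By the Artin--Rees lemma there is an $N\ge1$ with
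\[
 \mathfrak d^N\cap\im\pi\ \subset\ \mathfrak c\cdot\im\pi\ \subset\ \pi(M).
\]
Since $B/\mathfrak b$ is smooth, the map $B/\mathfrak b^N\to B/\mathfrak b$ has a section. Lift the composition $B\to B/\mathfrak b\to B/\mathfrak b^N$ to an endomorphism $\rho$ of the polynomial ring $B$. Then $\rho$ is the identity modulo $\mathfrak b$, and $\rho(\mathfrak b)\subset\mathfrak b^N$. It acts on $S^mB$ and on $P$, commuting with $\pi$. Thus $G-\rho(G)\in M$ and $\pi(\rho(G))\in\rho(\mathfrak d)\subset\mathfrak d^N$. It follows that $\rho(G)$, and hence $G$, lies in $\ker\pi+M$.
\end{proof}

\subsection{Equality of ideals}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
First fix $X$ and $\mathfrak a$. By Proposition~\ref{prop:finite}(i), all $J_d(X)$ are generated in degrees at most some $m_0$. Fix $1\le m\le m_0$, and let $\mathcal R_m$ be the subalgebra of the Segre ring $\bigoplus_dS_d^{\otimes m}$ generated by the tensors $\ell^{\otimes m}$ with $\ell\in S_1$. These have no common zero on $(\PP^n)^m$, so the Segre ring is finite over the Noetherian ring $\mathcal R_m$. Hence $\bigoplus_dA_{d,m}$ and its subquotient $\bigoplus_d\bigl(J_d(X)/J_d^{\mathfrak a}\bigr)_m$ are finite $\mathcal R_m$-modules. By Lemma~\ref{lem:lift}, each $\ell^{\otimes m}$ acts nilpotently on the latter, so it vanishes for large $d$. Thus $J_d^{\mathfrak a}=J_d(X)$ for $d\gg0$.

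It remains to make the bound uniform. Choose coordinates in which $\alpha_0$ is a nonzerodivisor on $S_X$, and take $\mathfrak a$ generated in degree $e$. We claim that the set of $d$ with $J_d^{\mathfrak a}=J_d(X)$ is determined by $\ini(J^{\mathfrak a})$.

The injection $\iota_j=\mu_{\alpha_0^j}$ preserves the order of monomials. The first number in a key is the least exponent of $\alpha_0$. So a homogeneous polynomial lies in the image of $\iota_j$ as soon as its initial monomial does. By \eqref{eq:mu}, a monomial $u$ lies in $\ini(J(X))$ if and only if $\iota_j(u)$ does. For $j\gg0$ this means that $\iota_j(u)\in\ini(J^{\mathfrak a})$. So $\ini(J^{\mathfrak a})$ determines $\ini(J(X))$. Nested homogeneous ideals are equal exactly when they have the same initial monomials, and the claim follows.

Finally, only finitely many sets $\ini(J^{\mathfrak a})$ occur in a given characteristic. To see this, let $T$ be the affine space over the prime field parametrising tuples of $\dim S_e$ forms of degree $e$. A point $t\in T$ gives an ideal, and hence a system $J^t$, over the algebraic closure of its residue field. Initial monomials do not change under field extension, so every $\ini(J^{\mathfrak a})$ equals some $\ini(J^t)$.

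Let $T'\subset T$ be closed and irreducible, with generic point $\zeta$, and take $\mathcal M\subset\ini(J^\zeta)$ as in Proposition~\ref{prop:finite}(ii). Each $(J^t_d)_m$ is the column span of a matrix with entries polynomial in $t$. So $\mathcal M\subset\ini(J^t)$ for $t$ in a dense open subset of $T'$, and there $\ini(J^\zeta)\subset\ini(J^t)$. Moreover $\dim(J^t_d)_m\le\dim(J^\zeta_d)_m$ for all $d$ and $m$, so this inclusion is an equality. Noetherian induction on $T'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equations}]
The ideals $J_d(\PP^n)$ are generated in degrees at most some $m_0$. Choose $d_1$ such that the finite $\mathcal R_m$-modules $\bigoplus_dJ_d(\PP^n)_m$, for $m\le m_0$, are generated in degrees $d\le d_1$. For $d\ge d_1$ the ideal $J_d(\PP^n)$ is then generated by the images $\mu_g(J_{d_1}(\PP^n))$. It suffices to let $g$ run over the forms defined over an infinite subfield, as these are Zariski dense. Now apply Theorem~\ref{thm:ideals}.
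\end{proof}

\subsection{Linear bounds}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $R\subset\PP^n$ be finite of degree $r$, and trivialise $\mathcal O_R(1)$. The ideal sheaf of $R$ is $r$-regular \cite[\S4.4]{BJ}. So $S_j\to\mathcal O_R$ is onto for $j\ge r-1$, and $R$ is cut out by $I(R)_r$. The spans $\sspan{\nu_d(R)}$ form a projective bundle $\mathcal P$ over the reduced smoothable component $\Hilb^{sm}_r(\PP^n)$, and $\mathcal P$ maps onto $\sigma_r(\nu_d(\PP^n))$. A point $F$ of such a span is a functional on $\mathcal O_R$. As $d-e\ge r-1$,
\begin{equation}\label{eq:span}
 F\in\sspan{\nu_d(X)}\iff F\text{ vanishes on the ideal of $R\cap X$ in }\mathcal O_R.
\end{equation}

(i) A point $F$ of the right hand side of \eqref{eq:main} thus lies in $\sspan{\nu_d(R\cap X)}$ for a smoothable $R$. Discard the components of $R$ not supported on $X$; the rest is still smoothable \cite[Thm~1.1]{BJ}. By \cite[Thm~1.4]{BJ}, $R\cap X$ is contained in a smoothable subscheme of $X$ of degree at most $r$. So $F\in\sigma_r(\nu_d(X))$.

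For sharpness let $X$ consist of $e>r$ points of $\PP^1$, and let $d=r+e-2$. The right hand side of \eqref{eq:main} has dimension at least $(2r-1)+(e-1)-d=r$, while the left hand side has dimension $r-1$.

(ii) Let $\mathcal P^\circ\subset\mathcal P$ be the preimage of the complement of $\mathfrak K_{r-1}$. It consists of the pairs $(R,F)$ for which the pairing $F(fg)$ on $\mathcal O_R$ is perfect. Indeed, if the pairing is degenerate, then $F$ lies in the span of a proper subscheme. If it is perfect, then the catalecticant $S_r\to S_{d-r}^*$ of $F$ has rank $r$, and its kernel is $I(R)_r$.

The last description holds in flat families too, so $F$ determines $R$. Hence the proper map from $\mathcal P^\circ$ to the complement of $\mathfrak K_{r-1}$ is a monomorphism, and so it is an isomorphism onto $\sigma_r(\nu_d(\PP^n))\setminus\mathfrak K_{r-1}$. For this kind of isomorphism see \cite{BK}.

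The equivalence \eqref{eq:span} also holds in families. On $\mathcal P^\circ$ its right hand side says that $R\subset X$. So the linear section of $\mathcal P^\circ$ maps smoothly onto the Gorenstein locus of the scheme $\Hilb_r^{sm}(\PP^n)\cap\Hilb_r(X)$. Whether it is reduced is therefore independent of $d$ in our range. It is reduced for $d\gg0$ by Theorem~\ref{thm:ideals}, and we conclude by (i).
\end{proof}

\section{Nonreduced linear sections}\label{sec:lower}

The proof of Theorem~\ref{thm:lower} has two parts. We find an affine subspace that meets a secant variety in a proper subset lying on no hypersurface of low degree. We then show that equality of schemes in \eqref{eq:main} would produce such a hypersurface, of degree less than $rd$. The subspace is found by a dimension count, in the spirit of Iarrobino's construction of nonsmoothable schemes \cite{Iar}.

We write $\Sigma^d_j(V)\subset\DP^dV$ for the affine cone over $\sigma_j(\nu_d(\PP V))$. A subset of a vector space is \emph{$D$-dense} if no nonzero polynomial of degree at most $D$ vanishes on it. This property is preserved by affine automorphisms and by preimages under linear surjections. It is witnessed by a nonzero determinant of values of monomials at finitely many points. So for the images of an algebraic family of maps, $D$-density is an open condition on the parameter.

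\subsection{Sums of general translates}

The next lemma is a variant of the stationarity lemma of Taveira Blomenhofer and Casarotti \cite[\S3]{BC}, which builds on arguments of \AA dlandsvik and Nenashev. We include the proof, because in small characteristic our module can be reducible.

\begin{lem}\label{lem:translates}
Let $L$ be a finite dimensional representation of a connected algebraic group, and let $L_0$ be a subspace contained in every nonzero subrepresentation. Let $T\subset L$ be a subspace of dimension $t>0$. The sum of $p$ general translates of $T$ contains $L_0$ if $p\ge\lfloor\dim L/t\rfloor+t$. It is direct if $(p+t)t\le\dim L_0$.
\end{lem}
\begin{proof}
Let $a_p=\dim\bigl(T\cap(g_1T+\dots+g_pT)\bigr)$ for general $g_i$, and let $p_0$ be minimal with $a_{p_0}>0$. The sum of $p_0$ general translates is direct, so $p_0t\le\dim L$. The sequence $a_p$ is nondecreasing and bounded by $t$. Thus $a_{p_1}=a_{p_1+1}$ for some $p_0\le p_1<p_0+t$.

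The intersection of $T$ with a sum of $p_1+1$ general translates is then unchanged when any one summand is omitted. Exchanging the $g_i$ one at a time, we see that $T_0=T\cap\sum_{i\le p_1}g_iT\neq0$ does not depend on the general $g_i$. So $T_0$, and likewise any fixed translate of $T_0$, lies in a general sum of $p_1$ translates. Such a sum therefore contains $L_0$. This proves the first claim. It also gives $\dim L_0<(p_0+t)t$, which proves the second.
\end{proof}

\subsection{Quadrics with no relations of low degree}

The polynomial $z^6-z^4-z^3+1$ vanishes at $1$ with negative derivative, so it has a real root $\theta>1$.

\begin{notation}
Let $h$ be a sufficiently large integer; how large does not depend on $\kk$. Put
\begin{gather*}
 k=h^2,\qquad n=2h^8,\qquad D=\bigl\lfloor\tfrac12\theta^{h/10}\bigr\rfloor,\qquad q_0=\lfloor h^2/3\rfloor+3h,\qquad f=k+9h-8,\\
 q=h\tbinom{h+1}2+\tbinom h2q_0,\qquad u=\tbinom{k+1}2-q-f,\qquad j_0=k+q+u.
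\end{gather*}
Then $q=h^4/6+11h^3/6+O(h^2)$, $u\sim h^4/3$ and $j_0\sim h^4/2$. Let $V=V'\oplus U$ have dimension $n$, where $V'$ has a basis $x_0,\dots,x_{k-1}$ with dual basis $\alpha_0,\dots,\alpha_{k-1}$. Split $V'$ into the $h$ \emph{blocks} $B_i=\sspan{x_l:l\equiv i \bmod h}$.
\end{notation}

Let $Q\subset\DP^2V'$ be spanned by all the $\DP^2B_i$ and, for each $i<j$, by $q_0$ general products $bb'$ with $b\in B_i$ and $b'\in B_j$. Then $\dim Q=q$.

\begin{lem}\label{lem:Q}
\begin{enumerate}
\item $\DP^3V'=\sspan{x_0^{(3)},\dots,x_{k-1}^{(3)}}+Q\cdot V'$.
\item For general $y_2,\dots,y_u\in V'$, the set $Q+\sspan{y_2^{(2)},\dots,y_u^{(2)}}+\{y^{(2)}:y\in V'\}$ is $D$-dense in $\DP^2V'$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A cubic monomial involving at most two blocks is some $x_l^{(3)}$ or lies in some $\DP^2B_i\cdot V'$. For three distinct blocks, apply Lemma~\ref{lem:translates} to the irreducible $\GL_h^3$-module $L=L_0=B_i\otimes B_j\otimes B_l$ and to
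\[
 T=b_i\otimes b_j\otimes B_l+b_i'\otimes B_j\otimes b_l+B_i\otimes b_j'\otimes b_l',
\]
with general vectors. As $\dim T=3h$, we find that $q_0$ translates of $T$ span $L$. So $B_iB_jB_l\subset Q\cdot V'$ for general $Q$.

(ii) Choose a set $\mathcal T$ of $9h$ integers in $[1,k-1]$, none divisible by $h$, and any two at least $h/10$ apart. Let $\mathcal L$ be the span of the $f+1$ quadrics
\[
 \beta_i=\alpha_i\alpha_{i+6}-\alpha_{i+3}\alpha_{i+4}\quad(1\le i\le k-7),\qquad\qquad\alpha_0\alpha_j\quad(j\in\mathcal T).
\]
We claim that these satisfy no polynomial relation of degree at most $D$. Substituting $\alpha_{i+6}=(z_i+\alpha_{i+3}\alpha_{i+4})/\alpha_i$ recursively gives a homomorphism to $\kk[\alpha_0^{\pm1},\dots,\alpha_6^{\pm1}][[z_1,\dots,z_{k-7}]]$. It sends $\beta_i$ to $z_i$. For $j\ge1$ it sends $\alpha_j$ to a series whose constant term is a Laurent monomial $\alpha^{\omega_j}$. Here $\omega_1,\dots,\omega_6$ is a basis of $\mathbb Z^6$ and $\omega_{i+6}=\omega_{i+4}+\omega_{i+3}-\omega_i$.

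Given a relation of degree at most $D$, take the coefficient of a monomial of lowest degree in the $\beta_i$. It is a nonzero relation of degree at most $D$ among the monomials $\alpha_0\alpha^{\omega_j}$. Hence $\sum_{j\in\mathcal T}c_j\omega_j=0$ for some integers with $0<\sum|c_j|\le2D$. There is a homomorphism $\mathbb Z^6\to\mathbb R$ sending every $\omega_j$ to $\theta^j$, so $\sum c_j\theta^j=0$. This is impossible: as $2D\le\theta^{h/10}$, the nonzero term with the largest $j$ outweighs all the others together. The claim follows, and so $\mathcal L^\perp+\{y^{(2)}:y\in V'\}$ is $D$-dense.

The space $\mathcal L^\perp$ has dimension $q+u-1$. It is spanned by the $x_i^{(2)}$, the products $x_ix_j$ with $i\ne j$ for which $\alpha_i\alpha_j$ does not occur in our quadrics, and the elements $x_ix_{i+6}+x_{i+3}x_{i+4}$. So it is spanned by squares, namely those of $x_i$, of the corresponding $x_i+x_j$, and of $x_i+x_{i+3}+x_{i+4}+x_{i+6}$. Here we use that the four other pairs among $i,i+3,i+4,i+6$ have differences other than $1$ and $6$.

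Moreover, $\mathcal L^\perp$ contains all the $\DP^2B_i$, and at least $h^2-5h\ge q_0$ monomials of each $B_iB_j$. Hence $\mathcal L^\perp=Q+\sspan{y_2^{(2)},\dots,y_u^{(2)}}$ for a special choice of the products $bb'$ and the vectors $y_i$. Openness of $D$-density gives (ii).
\end{proof}

\subsection{A large family of cubics}

\begin{defn}
A closed subset $\mathcal C\subset\DP^3V$ is \emph{$D$-closed} if the following holds for every $F\in\DP^3V$, every $k$-dimensional subspace $V''\subset V$ and every $w\in V\setminus V''$. If the set $\{\xi\in\DP^2V'':F+\xi w\in\mathcal C\}$ is $D$-dense, then it is all of $\DP^2V''$.
\end{defn}

This property is preserved by translations and by $\GL(V)$. The cone $\Sigma^3_{j_0}(V)$ has dimension at most $j_0n$. The next proposition shows that a $D$-closed set containing it is considerably larger.

\begin{prop}\label{prop:family}
There is an irreducible $\GL(V)$-invariant variety $Y\subset\DP^3V$ with $\dim Y\ge j_0(n+h)$ which lies in every $D$-closed set $\mathcal C$ containing $\Sigma^3_{j_0}(V)$.
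\end{prop}
\begin{proof}
\emph{Step 1: linear spaces in the secant variety.}
Suppose that a linear space $E$ lies in $\Sigma_j^3(V)$ and that $z^{(3)}\in E$. Then $E+z^{(2)}V\subset\Sigma^3_{j+1}(V)$, because
\[
 F+z^{(2)}w=\lim_{t\to0}\Bigl((F-t^{-1}z^{(3)})+t^{-1}(z+tw)^{(3)}\Bigr).
\]
Start with $\sspan{x_0^{(3)},\dots,x_{k-1}^{(3)}}\subset\Sigma^3_k(V)$. Apply the observation to all $z=x_i$, and then to all $z=x_i+x_j$ with $i<j$ and $x_i,x_j$ in the same block. The space now contains every $\DP^3(B_i+B_j)$, so we may continue with the vectors $z=b+b'$ from the definition of $Q$. After these $q$ steps, Lemma~\ref{lem:Q}(i) shows that we have reached
\[
 E=\DP^3V'\oplus(Q\otimes U)\ \subset\ \Sigma^3_{k+q}(V).
\]
From here any $z\in V'$ is allowed. For $0\le i\le u$ let $Z_i$ be the set of cubics
\[
 F_0+\sum_{1\le j\le i}\xi_jw_j+\sum_{i<j\le u}y_j^{(2)}w_j,\qquad F_0\in E,\quad \xi_j\in\DP^2V',\quad y_j\in V',\quad w_j\in U.
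\]
We have shown that $Z_0\subset\Sigma^3_{j_0}(V)\subset\mathcal C$.

\emph{Step 2: replacing squares by arbitrary quadrics.}
Suppose $Z_{i-1}\subset\mathcal C$. Fix general values of all the parameters of $Z_i$ except $\xi_i$. If
\[
 \xi_i\in Q+\sspan{\xi_1,\dots,\xi_{i-1},y_{i+1}^{(2)},\dots,y_u^{(2)}}+\{y^{(2)}:y\in V'\},
\]
then the cubic lies in $Z_{i-1}$: the term from $Q$ is absorbed into $F_0$, and the terms from the span are absorbed by adding multiples of $w_i$ to the other $w_j$. This set of $\xi_i$ is $D$-dense, by Lemma~\ref{lem:Q}(ii) and openness. So the cubic lies in $\mathcal C$ for all $\xi_i$. Since $\mathcal C$ is closed, $Z_i\subset\mathcal C$.

By induction $Z_u\subset\mathcal C$. The same applies to the images of $\mathcal C$ under $\GL(V)$. So $\mathcal C$ contains the irreducible variety $Y=\overline{\GL(V)\cdot Z_u}$.

\emph{Step 3: the dimension.}
Modulo $E$, the set $Z_u$ consists of the tensors of rank at most $u$ in $(\DP^2V'/Q)\otimes U$. The factors have dimensions $u+f$ and $n-k$, so
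\[
 \dim Z_u=\tbinom{k+2}3+q(n-k)+u(n-k+f).
\]
Consider the map $\Hom(V',U)\times Z_u\to Y$, $(\psi,F)\mapsto(1+\psi)F$, at $(0,F)$ with $F$ general. The tangent space to $Z_u$ lies in $\DP^3V'\oplus(\DP^2V'\otimes U)$. The derivative in the direction $\psi$ is $\sum_i(\alpha_i\lrcorner F)\,\psi(x_i)$. Take its component in $V'\otimes\DP^2U$ and contract it with $\ell=\alpha_0+\dots+\alpha_{k-1}$. The result is $\sum_iv_i\,\psi(x_i)\in\DP^2U$, where $v_i$ is the $U$-component of $\ell\alpha_i\lrcorner F$.

The vectors $v_i$ are independent for general $F$, as one sees from the elements $\sum x_i^{(2)}v_i\in E$. So $\sum_iv_i\,\psi(x_i)=0$ forces all $\psi(x_i)$ to lie in $\sspan{v_0,\dots,v_{k-1}}$. Hence $\dim Y\ge\dim Z_u+k(n-k)-k^2$, that is,
\[
 \dim Y-j_0n\ \ge\ \Bigl(\tbinom{k+2}3-qk\Bigr)+u(f-k)-2k^2=\Bigl(-\frac{11}6+3+o(1)\Bigr)h^5.
\]
For large $h$ this exceeds $j_0h\sim h^5/2$.
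\end{proof}

\subsection{Cubics supported at a point}

Let $\widetilde V=\kk\,o\oplus V$, where $o$ is a new basis vector. For $i\le d$ we regard $\DP^iV$ as a subspace of $\DP^d\widetilde V$ through $F\mapsto o^{(d-i)}F$. Put $a=2k+4$.

\begin{lem}\label{lem:local}
Let $d\ge6$.
\begin{enumerate}
\item $\Sigma^3_j(V)\subset\Sigma^d_{j+n+2}(\widetilde V)$ for all $j$.
\item Let $V''\subset V$ have dimension $k$ and let $w\in V\setminus V''$. Then $\DP^2V''\cdot w\subset\Sigma^d_a(\widetilde V)$. Some form of degree $a$ vanishes on $\Sigma^d_{a-1}(\widetilde V)$ but not identically on $\DP^2V''\cdot w$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $\DP^{<i}V\subset\Sigma^d_l(\widetilde V)$, and let $F=v_1^{(i)}+\dots+v_j^{(i)}$. Then
\[
 t^{-i}\bigl((o+tv_1)^{(d)}+\dots+(o+tv_j)^{(d)}\bigr)\equiv F+O(t)\pmod{\DP^{<i}V}.
\]
So $\DP^{<i}V+\Sigma^i_j(V)\subset\Sigma^d_{l+j}(\widetilde V)$. We have $\DP^0V\subset\Sigma^d_1(\widetilde V)$, $\DP^1V=\Sigma^1_1(V)$ and $\DP^2V=\Sigma^2_n(V)$. The last equality holds because a general symmetric bilinear form is diagonalisable. Taking $i=1,2,3$ proves (i).

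The same argument for $V''$ gives $o^{(d-3)}\xi\in\Sigma^{d-1}_{k+2}(\widetilde V)$ for all $\xi\in\DP^2V''$. Each $v^{(d-1)}w$ lies in $\Sigma_2^d(\widetilde V)$, so $o^{(d-3)}\xi w\in\Sigma^d_a(\widetilde V)$. If $\xi$ is nondegenerate, the contractions of $o^{(d-3)}\xi w$ by cubic forms span $\sspan{\xi,V'',1}\cdot\sspan{w,1}\subset\DP^{d-3}\widetilde V$. This space has dimension $a$, so a catalecticant minor of size $a$ is the required form.
\end{proof}

Given a large integer $r$, we now fix $h=\lfloor(r/5)^{1/15}\rfloor$ and $b=r-a$.

\begin{prop}\label{prop:multisecant}
For every $d\ge6$ there are $F\in\DP^3V$ and a space $\Lambda=\DP^2V''\cdot w$ as in Lemma~\ref{lem:local}(ii) such that $F\notin\Sigma^d_b(\widetilde V)$, but the set $\{\eta\in\Lambda:F-\eta\in\Sigma^d_b(\widetilde V)\}$ is $D$-dense in $\Lambda$.
\end{prop}
\begin{proof}
Otherwise $\mathcal C=\DP^3V\cap\Sigma^d_b(\widetilde V)$ is $D$-closed. Let $p=\lfloor(b-n-2)/j_0\rfloor\sim10h^{11}$. By Lemma~\ref{lem:local}(i), $\mathcal C$ contains the sum of $p$ copies of $\Sigma^3_{j_0}(V)$. Applying Proposition~\ref{prop:family} to translates of $\mathcal C$, we replace these summands with $Y$ one at a time. So $\mathcal C$ contains the sum of $p$ copies of $Y$.

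Every nonzero $\GL(V)$-submodule of $\DP^3V$ contains all $\binom n3$ squarefree monomials. Indeed, it is spanned by monomials. If it contains $x^{(i)}M$, with $x$ and $x'$ not occurring in $M$, then the substitution $x\mapsto x+x'$ shows that it contains $x^{(i-1)}x'M$.

Let $T$ be a subspace of dimension $t=j_0(n+h)\sim h^{12}$ in the tangent space to $Y$ at a smooth point. We have $(p+t)t\sim h^{24}$ and $\binom n3\sim\frac43h^{24}$. By Lemma~\ref{lem:translates}, the sum of $p$ general translates of $T$ is direct. So the differential of the addition map $Y^p\to\mathcal C$ has rank at least $pt$ at some smooth point. Hence
\[
 pj_0(n+h)\ \le\ \dim\mathcal C\ \le\ b(n+1)\ <\ (pj_0+j_0+n+2)(n+1).
\]
Thus $pj_0(h-1)<(j_0+n+2)(n+1)$. The two sides are asymptotic to $5h^{16}$ and $4h^{16}$ respectively, a contradiction.
\end{proof}

\subsection{An equation that does not lift}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
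For large $r$ we have $n<r/2$ and $D/a\ge\exp(c\,r^{1/15})$, with an absolute constant $c>0$. Let $r+1\le d\le D/a$. Both varieties in the theorem are cut out by quadrics, so \eqref{eq:main} is an equality of sets by Proposition~\ref{prop:linear}(i). We must show that it is not an equality of schemes.

For $s\ge1$ let $W=\DP^s\widetilde V$. Let $X_s\subset\PP(W\oplus W)$ be the union of the two copies of $\nu_s(\PP\widetilde V)$, one in each summand. We claim that \eqref{eq:main} is not an equality of schemes for $X_s\subset\PP(W\oplus W)$. The case $s=1$ is (i).

The span of $\nu_d(X_s)$ is $\PP(M\oplus M)$, where $M=\DP^{ds}\widetilde V\subset\DP^dW$. The cone over $\sigma_r(\nu_d(X_s))$ is $\bigcup_{i+j=r}\Sigma_i\times\Sigma_j$, where $\Sigma_i=\Sigma^{ds}_i(\widetilde V)$. Take $F$ and $\Lambda$ from Proposition~\ref{prop:multisecant} in degree $ds$. Choose a form $G$ on $M$ vanishing on $\Sigma_b$ with $G(F)\ne0$. By Lemma~\ref{lem:local}(ii), choose a form $G'$ of degree $a$ vanishing on $\Sigma_{a-1}$ but not on $\Lambda$. Since $r=a+b$, the form $G(F_1)G'(F_2)$ on $M\oplus M$ vanishes on $\sigma_r(\nu_d(X_s))$.

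Suppose that the two schemes are equal. Multiply $G$ by a high power of a linear form not vanishing at $F$. Then $G(F_1)G'(F_2)$ is the restriction of a form $\Phi$ vanishing on $\Sigma^d_r(W\oplus W)$. Write
\[
 \DP^d(W\oplus W)=\bigoplus_{i=0}^d\DP^{d-i}W\otimes\DP^iW,
\]
and give weight $i$ to the coordinates on the $i$-th summand. This grading comes from rescaling the second copy of $W$, so the secant ideal is graded. We may thus assume that $\Phi$ has weight $ad$.

For $\eta\in\Lambda$ let $(\eta_0,\dots,\eta_d)$ be its image under the map induced by the diagonal $W\to W\oplus W$. It depends linearly on $\eta$, and $\eta_0=\eta_d=\eta$. By Lemma~\ref{lem:local}(ii) it lies in $\Sigma_a^d(W\oplus W)$. If $F-\eta\in\Sigma_b$, then
\[
 (F,\eta_1,\dots,\eta_d)=(F-\eta,0,\dots,0)+(\eta_0,\dots,\eta_d)\in\Sigma^d_r(W\oplus W).
\]
So the polynomial $\phi(\eta)=\Phi(F,\eta_1,\dots,\eta_d)$ vanishes on a $D$-dense subset of $\Lambda$.

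Each monomial of $\Phi$ has between $a$ and $ad$ factors of positive weight. It has exactly $a$ of them if and only if they all have weight $d$. Hence $\deg\phi\le ad\le D$, and the homogeneous part of $\phi$ of degree $a$ is
\[
 \Phi(F,0,\dots,0,\eta)=G(F)\,G'(\eta),
\]
which is not identically zero on $\Lambda$. This contradicts $D$-density and proves the claim.

For (ii), choose $s$ so large that Theorem~\ref{thm:ideals} holds for $X_1\subset\PP^{2n+1}$ in all degrees at least $s$. The variety $X=\nu_s(\PP^{2n+1})\subset\PP^N$ contains $\nu_s(X_1)=X_s$. Theorem~\ref{thm:ideals} in degree $ds$ gives an equality of schemes
\[
 \sigma_r(\nu_d(X))\cap\sspan{\nu_d(X_s)}=\sigma_r(\nu_d(X_s)).
\]
If \eqref{eq:main} were an equality of schemes for $X\subset\PP^N$, it would therefore be one for $X_s\subset\PP^N$. It would then also be one for $X_s$ in the linear subspace $\PP(W\oplus W)\subset\PP^N$, contrary to the claim.
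\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{CLPS25}

\bibitem[AP25]{AP} D.~Agostini and J.~Park. Determinantal ideals of secant varieties. arXiv:2510.01895, 2025.

\bibitem[BB14]{BB} W.~Buczy\'nska and J.~Buczy\'nski. Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes. \emph{J. Algebraic Geom.}, 23:63--90, 2014.

\bibitem[BBF24]{BBF} W.~Buczy\'nska, J.~Buczy\'nski and \L.~Farnik. Cactus varieties of sufficiently ample embeddings of projective schemes have determinantal equations. arXiv:2412.00709, 2024.

\bibitem[BC23]{BC} A.~Taveira Blomenhofer and A.~Casarotti. Nondefectivity of invariant secant varieties. arXiv:2312.12335, 2023.

\bibitem[BGL13]{BGL} J.~Buczy\'nski, A.~Ginensky and J.~M.~Landsberg. Determinantal equations for secant varieties and the Eisenbud--Koh--Stillman conjecture. \emph{J. Lond. Math. Soc. (2)}, 88:1--24, 2013. arXiv:1007.0192.

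\bibitem[BJ17]{BJ} J.~Buczy\'nski and J.~Jelisiejew. Finite schemes and secant varieties over arbitrary characteristic. arXiv:1703.02770, 2017.

\bibitem[BK24]{BK} J.~Buczy\'nski and H.~Keneshlou. Cactus scheme, catalecticant minors, and scheme theoretic equations. arXiv:2410.21908, 2024.

\bibitem[CLPS25]{CLPS} D.~Choi, J.~Lacini, J.~Park and J.~Sheridan. Singularities and syzygies of secant varieties of smooth projective varieties. arXiv:2502.19703, 2025.

\bibitem[Iar72]{Iar} A.~Iarrobino. Reducibility of the families of $0$-dimensional schemes on a variety. \emph{Invent. Math.}, 15:72--77, 1972.

\bibitem[Sam17]{Sam} S.~V.~Sam. Ideals of bounded rank symmetric tensors are generated in bounded degree. \emph{Invent. Math.}, 207:1--21, 2017. arXiv:1510.04904.

\end{thebibliography}
\end{document}
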